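\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\ee}{\varepsilon}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}

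\begin{document}

\title[Cross-diffusion systems with non-convex energy]{Cross-diffusion systems with nonlocal interaction and non-convex energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-species systems on $\Rd$ with nonlocal interactions, whose diffusion is generated by the sum of two Boltzmann entropies and a smooth function $U$ of the densities. No convexity is assumed, so the system may be backward parabolic on an open set of states. For almost every $U$ with a linear lower bound, we prove global existence of weak solutions with finite dissipation, in every dimension and for all data with finite mass, first moment and energy. The solutions are functions, they solve the original non-convexified system, and they avoid the backward parabolic region. The result includes the Busenberg--Travis system with linear diffusion for all positive coefficients. The proof shifts Maxwell's rule for the coexistence of phases by a nowhere differentiable function of the position. It does not use convex integration.
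\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem on $\Rd$, $d\ge1$, for the system
\begin{equation}\label{sys}
\begin{cases}
\partial_t\rho_1=\dive\big(\rho_1\nabla A_{\rho_1}(\rho_1,\rho_2)+\rho_1\nabla H_1*\rho_1+\rho_1\nabla K_1*\rho_2\big),\\
\partial_t\rho_2=\dive\big(\rho_2\nabla A_{\rho_2}(\rho_1,\rho_2)+\rho_2\nabla H_2*\rho_2+\rho_2\nabla K_2*\rho_1\big).
\end{cases}
\end{equation}
The unknown $\rho=(\rho_1,\rho_2)$ is a pair of nonnegative densities, $A$ is an energy density, and the four potentials $H_i,K_i$ describe interactions at a distance. We abbreviate the nonlocal fields by $b_i[\rho]=\nabla H_i*\rho_i+\nabla K_i*\rho_j$, $j\ne i$.

A basic example is the population model of Busenberg and Travis \cite{BT} with linear diffusion,
\begin{equation}\label{bt}
\partial_tu_i=\sigma_i\Delta u_i+\dive\big(u_i\nabla(c_{i1}u_1+c_{i2}u_2)\big),\qquad i=1,2,
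\end{equation}
which is derived from interacting particles in \cite{CDJ}. If $c_{12},c_{21}>0$, it takes the form \eqref{sys} in the variables $\rho_1=c_{21}u_1$, $\rho_2=c_{12}u_2$. The case $c_{11}=c_{22}=0$ describes two rival groups that avoid each other \cite{BRYZ}. System \eqref{sys} also describes binary mixtures with free energy $A$, where the failure of convexity of $A$ is what causes phase separation.

The diffusion matrix of \eqref{sys} is $\mathrm{diag}(\rho_1,\rho_2)D^2A(\rho)$. For positive densities its eigenvalues are real and have the same signs as those of $D^2A(\rho)$. Thus the system is \emph{backward parabolic} wherever the Hessian has a negative eigenvalue. In \eqref{bt} this happens at large densities as soon as $c_{12}c_{21}>c_{11}c_{22}$. The estimate that survives is the energy balance
\[
\frac{d}{dt}\int A(\rho)\,dx+\sum_{i}\int\rho_i|\nabla A_{\rho_i}|^2\,dx=-\sum_i\int\rho_i\nabla A_{\rho_i}\cdot b_i[\rho]\,dx.
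\]
It controls the gradients of the chemical potentials $A_{\rho_i}$. Since different states can have the same chemical potentials, it gives no compactness for the densities.

Existing theories rely on parabolicity \cite{Amann} or on a convex entropy \cite{Jungel}. Di Francesco, Esposito and Fagioli \cite{DEF} solved \eqref{sys} by a semi-implicit minimising movement scheme under a coercivity condition on $D^2A$. They considered a theory for arbitrary cross-diffusion unlikely outside a framework of measure solutions. Much later work concerns the borderline case of a convex function of $\rho_1+\rho_2$: see \cite{KM}, the one-dimensional result \cite{Skr}, and the recent result of Makida and Murakawa \cite{MM} in all dimensions.

Far less is known for non-convex $A$. The closest work is that of Ducasse, Santambrogio and Yolda\c{s} \cite{DSY} on $A=\rho_1\log\rho_1+\rho_2\log\rho_2+\rho_1\rho_2$ in a bounded domain. They describe existence for this system as a very challenging problem, the results of \cite{BRYZ} being confined to the region $\rho_1\rho_2<1$. They then construct a gradient flow of the convex envelope $A^{**}$, which is a different system. One can also change the model by adding terms of Cahn--Hilliard type, as in \cite{EMP}. Other forward-backward problems have been treated by Young measures \cite{Slemrod,CS}, or by explicit constructions and convex integration starting from regular data \cite{Hollig,KY,Yan}.

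\medskip
Our main result, Theorem \ref{main}, gives an existence theory for \eqref{sys} without convexity. It has the following features.
\begin{enumerate}
\item Linear diffusion is present, but it may be arbitrarily small. The rest of the energy may be almost any smooth function with a linear lower bound. There is no smallness assumption and no upper growth condition.
\item The solutions are global, exist in every dimension, and start from arbitrary data of finite mass, first moment and energy. The data may lie in the backward region.
\item The solutions have finite dissipation and satisfy an energy inequality up to an arbitrarily small error. At almost every positive time they avoid the backward region.
\item The potentials are only Lipschitz continuous and need no symmetry.
\end{enumerate}

Let $Q=(0,\infty)^2$, and write $|r|=r_1+r_2$ for $r\in\Qb$. A function is smooth on $\Qb$ if it extends smoothly to $\R^2$. Our first assumption is the following.
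\begin{itemize}
\item[(D1)] $A(r)=\sum_i\sigma_i(r_i\log r_i-r_i)+U(r)$, where $\sigma_1,\sigma_2>0$, $U\in C^\infty(\Qb)$, $U(0)=0$ and $U(r)\ge-C|r|$.
\end{itemize}
The \emph{activities} $Z_i=\exp(A_{r_i}/\sigma_i)$ and the \emph{pressure} $\Pi=r\cdot\nabla A-A$ are smooth on $\Qb$, because
\[
Z_i(r)=r_i\exp\big(U_{r_i}(r)/\sigma_i\big),\qquad \Pi(r)=\sigma_1r_1+\sigma_2r_2+r\cdot\nabla U(r)-U(r).
\]
For $z\in\Qb$ let $\mC(z)$ be the set of minimisers in $\Qb$ of
\[
r\longmapsto F(r,z)=A(r)-\sum_i\sigma_ir_i\log z_i .
\]
Here $0\log0=0$, and $F=+\infty$ if $r_i>0=z_i$ for some $i$. We call the points of $\mC(z)$ the \emph{phases} at $z$. The \emph{coexistence set} $\Sigma$ consists of those $z$ that have more than one phase. In place of convexity we make two transversality assumptions.
\begin{itemize}
\item[(D2)] If $z\in\Sigma$, then $DZ(r)$ is invertible for every $r\in\mC(z)$.
\item[(D3)] $\mathcal H^1$-almost every $z\in\Sigma\cap Q$ is \emph{simple}: it has exactly two phases $r^+,r^-$, and the vectors $D^2A(r^+)(r^+-r^-)$ and $D^2A(r^-)(r^+-r^-)$ are linearly independent.
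\end{itemize}
For $r\in Q$, (D2) says that coexisting minima are non-degenerate. It allows critical points, at which two phases merge. Condition (D3) says that the curves traced by $r^+$ and $r^-$ have non-parallel tangents.

\begin{rem}
The following energies of the form (D1) satisfy (D2) and (D3). The last two cases are proved in the appendix.
\begin{itemize}
\item[(1)] Every strictly convex $A$, since then $\Sigma=\emptyset$.
\item[(2)] Almost every $A$. Precisely, \emph{any} $A$ satisfying (D1) acquires (D2) and (D3) after adding $\exp(-|r|)P(r)-P(0)$, for Lebesgue almost every polynomial $P$ of degree at most five. Also, for each $n\ge5$, almost every polynomial $U$ of degree at most $n$ allowed by (D1) is admissible.
\item[(3)] The energy of \eqref{bt}, for all $\sigma_1,\sigma_2,c_{12},c_{21}>0$ and $c_{11},c_{22}\ge0$. This includes the energy of \cite{BRYZ,DSY}.
\end{itemize}
\end{rem}

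On the nonlocal part we assume only the following.
\begin{itemize}
\item[(HK)] $H_1,H_2,K_1,K_2$ are globally Lipschitz on $\Rd$.
\end{itemize}

We now explain the method. The system generated by $A^{**}$ differs from \eqref{sys} only where $\rho$ is a mixture of several phases. By Maxwell's rule, two phases can mix only if their pressure difference $g(z)$ vanishes. Suppose that we raise the energy of one phase by a small amount $s(x)$. Its chemical potentials do not change, but the rule becomes
\[
g(z(t,x))=s(x).
\]
The energy balance makes the left-hand side a Sobolev function of $x$. If $s$ is a function of Weierstrass type, the equality can therefore hold only on a null set. Mixtures disappear, and this gives both strong compactness and the original equation.

The difficulty is that two phases are typically joined around a critical point, so one cannot be raised without the other. We replace constant shifts by functions $e(r)$ whose gradient, near the phases, depends only on the activities. They are obtained from a linear hyperbolic system, much as Lax's entropies for a pair of conservation laws \cite{Lax}. The price is a term in the energy balance that formally contains $\nabla s$. We control it by a compactness argument that is uniform in $s$, and choose the frequencies of $s$ afterwards.

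The theorem has limitations. It says nothing about the exceptional energies that violate (D2) or (D3). It requires $\sigma_i>0$, so it does not contain the degenerate case of \cite{DEF}. For three or more species the system for $e$ is overdetermined. Finally, we make no claim of uniqueness.

Section \ref{pre} collects the facts on phases that we need. Section \ref{exist} contains the statement and the proof of Theorem \ref{main}. The appendix verifies (D2) and (D3) in the examples.

\section{Preliminaries on phase equilibria}\label{pre}

Open sets, discs and supports in $\Qb$ are understood in the relative topology. Where $z_i>0$ we also use the coordinate $\mu_i=\sigma_i\log z_i$. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. By (D1), the convex envelope satisfies $A^{**}(0)=0$ and, for every $x\in\Rd$,
\begin{equation}\label{lower}
A^{**}(r)\ge\sum_i\sigma_ir_i\log r_i-C|r|\ge-C(1+|x|^{1/2})|r|-C\exp(-|x|^{1/2}).
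\end{equation}
In particular $A^{**}$ is superlinear.

We shall work with families $A_\theta=A+E_\theta$, where $\theta$ ranges over a compact metric space and $\theta\mapsto E_\theta$ is continuous into $C^2_b(\Qb)$. The objects associated with $A_\theta$ carry the index $\theta$.

\begin{lem}\label{convex}
Assume \emph{(D1)}. The following statements hold, with bounds uniform in $\theta$.
\begin{itemize}
\item[(i)] The sets $\mC_\theta(z)$ are nonempty, and are bounded for bounded $z$. The relation $r\in\mC_\theta(z)$ is closed, and $\min F_\theta(\cdot,z)$ is continuous in $(\theta,z)$. On $\mC_\theta(z)$ we have
\[
Z_\theta=z,\qquad \Pi_\theta=-\min F_\theta(\cdot,z),\qquad A_\theta=A_\theta^{**}.
\]
\item[(ii)] Each $r\in\Qb$ belongs to $\conv\mC_\theta(z)$ for exactly one $z=:Z^*_\theta(r)$. This point depends continuously on $(\theta,r)$, and $Z^*_{\theta,i}(r)\asymp r_i$ for bounded $r$.
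\item[(iii)] $A_\theta^{**}\in C^1(Q)$ and $\partial_iA^{**}_\theta=\sigma_i\log Z^*_{\theta,i}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The function $F_\theta(r,z)$ is jointly lower semicontinuous, and is coercive in $r$ uniformly for bounded $z$. Hence minimisers exist and are bounded, and the minimum is lower semicontinuous. It is also upper semicontinuous, being the infimum over $y\in\Qb$ of the continuous functions $(\theta,z)\mapsto F_\theta((z_1y_1,z_2y_2),z)$. Closedness follows.

Let $r\in\mC_\theta(z)$. Since $r_i\log r_i$ has slope $-\infty$ at zero, $r_i>0$ exactly when $z_i>0$. Stationarity gives $Z_\theta(r)=z$, and $F_\theta(r,Z_\theta(r))=-\Pi_\theta(r)$. For every $z'\in Q$,
\[
A_\theta^{**}(r)\ge\sum_i\sigma_ir_i\log z_i'+\min F_\theta(\cdot,z').
\]
Letting $z'\to z$ gives $A_\theta^{**}(r)=A_\theta(r)$.

(ii), (iii) Let $r\in\conv\mC_\theta(z)$ with $|r|\le R$. Some phase $r'$ at $z$ has $|r'|\le R$, so $z=Z_\theta(r')$ is bounded. Then all phases at $z$ are bounded, and their $i$-th coordinates are comparable to $z_i$. Thus $z_i\asymp r_i$.

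Suppose that also $r\in\conv\mC_\theta(z')$. Then $z$ and $z'$ have the same vanishing coordinates. On the corresponding face of $\Qb$, the function
\[
\big(F_\theta(\cdot,z')-\min F_\theta(\cdot,z')\big)-\big(F_\theta(\cdot,z)-\min F_\theta(\cdot,z)\big)
\]
is affine, nonnegative on $\mC_\theta(z)$ and nonpositive on $\mC_\theta(z')$. It vanishes at $r$, and hence at some $r'\in\mC_\theta(z)$. This point also lies in $\mC_\theta(z')$, so $z=Z_\theta(r')=z'$.

Now let $r\in Q$, and let $\mu$ be a subgradient of $A^{**}_\theta$ at $r$. By superlinearity, $(r,A_\theta^{**}(r))$ is a convex combination of points $(r',A_\theta(r'))$. Each such $r'$ is a phase at $z=(\exp(\mu_i/\sigma_i))_i$. So $Z_\theta^*(r)$ exists and the subgradient is unique, which proves (iii). Finally, the relation $r\in\conv\mC_\theta(z)$ is closed by (i) and Carath\'eodory's theorem. Together with the bound on $z$, this gives existence for $r\in\partial Q$ and continuity.
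\end{proof}

We next describe the phases of $A$ locally. Let $\mN$ be the set of $z\in\Qb$ such that $DZ$ is invertible at every point of $\mC(z)$. Assumption (D2) means that $\Sigma\subset\mN$. A point $z_0\in\mN$ has finitely many phases, say $p$. Note that $Z_i(r)$ has the sign of $r_i$, also after extending $U$ to $\R^2$. So for every sufficiently small open disc $B$ centred at $z_0$, the inverse function theorem gives smooth \emph{branches}
\[
r^\alpha:B\to\Qb,\qquad Z(r^\alpha(z))=z,\qquad \alpha=1,\dots,p,
\]
with disjoint open images. By Lemma \ref{convex}(i), for $z\in B$ the set $\mC(z)$ consists of those $r^\alpha(z)$ that have the largest pressure. Hence $\mN$ is open and $\Sigma$ is closed in $\mN$.

In $B\cap Q$ we have
\begin{equation}\label{gibbs}
\nabla_\mu\Pi(r^\alpha)=r^\alpha,\qquad D_\mu r^\alpha=\big(D^2A(r^\alpha)\big)^{-1}.
\end{equation}
Thus the simple points form an open subset of $\Sigma$ and a smooth curve, with normal $r^+-r^-$ in the coordinates $\mu$. The set $\Sigma\cap\partial Q$ is countable, because the corresponding sets $\conv\mC(z)$ are disjoint non-trivial intervals on the axes.

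We close the section with three standard tools.
\begin{itemize}
\item[(T1)] Let $X_1,X_2$ be smooth planar vector fields transversal to a smooth arc. A linear system $X_j\cdot\nabla u_j=\sum_l m_{jl}u_l$, $j=1,2$, with smooth coefficients and smooth data on the arc, has a smooth solution in a neighbourhood of the open arc. The solution vanishes near each point of the arc near which the data vanish \cite[Chapter V]{CH}.
\item[(T2)] A function in $H^1_{loc}(\Rd)$ is Lipschitz on any given ball after removal of a set of arbitrarily small measure \cite[Section 6.6]{EG}.
\item[(T3)] A sequence $v^n$ bounded in $L^1$ has a subsequence that generates a Young measure $\nu$. For continuous $f$, one has $f(v^n)\rightharpoonup\int f\,d\nu$ locally in $L^1$ whenever $f(v^n)$ is locally equi-integrable. If $\nu$ is almost everywhere a Dirac mass, the subsequence converges locally in measure \cite{Ball}.
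\end{itemize}

\section{Existence of solutions}\label{exist}

Our densities may jump between phases, while the activities $z=Z(\rho)$ do not jump. Since $z$ need not be integrable, we define its gradient by truncation, in the manner of \cite{B6}. Suppose that $\psi(z)$ is a Sobolev function of $x$ for every $\psi\in C^1_c(\R^2)$. On $\{|z|<R\}$ we set $\nabla z_i=\nabla\psi(z)$, where $\psi(y)=y_i$ for $y\in\Qb$ with $|y|\le R$. This does not depend on $R$ or $\psi$, up to null sets. We then put
\[
\nabla A_{\rho_i}=\sigma_i\frac{\nabla z_i}{z_i}\quad\text{on }\{\rho_i>0\},\qquad \nabla A_{\rho_i}=0\quad\text{on }\{\rho_i=0\}.
\]

\begin{defn}\label{weak}
A weakly continuous curve $\rho:[0,\infty)\to L^1(\Rd;\Qb)$ is a weak solution of \eqref{sys} with datum $\rho_0$ if, for every $T\ge0$ and $i=1,2$,
\begin{itemize}
\item[(i)] the distributional gradient $\nabla\psi(Z(\rho))$ is in $L^2((0,T)\times\Rd)$ for all $\psi\in C^1_c(\R^2)$;
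\item[(ii)] $\sqrt{\rho_i}\,\nabla A_{\rho_i}\in L^2((0,T)\times\Rd)$;
\item[(iii)] for all $\varphi\in C_c^\infty(\Rd)$,
\[
\int\varphi\rho_i(T)\,dx-\int\varphi\rho_{0,i}\,dx=-\int_0^T\!\!\int\rho_i\big(\nabla A_{\rho_i}+b_i[\rho]\big)\cdot\nabla\varphi\,dx\,dt .
\]
\end{itemize}
\end{defn}

\begin{thm}\label{main}
Let $d\ge1$, and assume \emph{(D1)--(D3)} and \emph{(HK)}. Let $\rho_0:\Rd\to\Qb$ satisfy
\begin{equation}\label{data}
\int(1+|x|)|\rho_0|\,dx<\infty,\qquad \int A^{**}(\rho_0)\,dx<\infty .
\end{equation}
For every $\ee>0$ there is a weak solution $\rho$ of \eqref{sys} with datum $\rho_0$ such that, for all $T\ge0$,
\begin{equation}\label{energy}
\int A^{**}(\rho(T))\,dx+\sum_i\int_0^T\!\!\int\rho_i\nabla A_{\rho_i}\cdot\big(\nabla A_{\rho_i}+b_i[\rho]\big)\,dx\,dt\le\int A^{**}(\rho_0)\,dx+\ee .
\end{equation}
Moreover, almost everywhere in $(0,\infty)\times\Rd$,
\begin{equation}\label{stable}
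A(\rho)\le A^{**}(\rho)+\ee|\rho|,\qquad\text{and}\qquad D^2A(\rho)\ge0\ \text{ if }\rho\in Q .
\end{equation}
\end{thm}

Propositions \ref{generic} and \ref{quadratic} in the appendix then give the following.

\begin{cor}
The conclusion of Theorem \ref{main} holds for almost every $A$ satisfying \emph{(D1)}, in the sense of Proposition \ref{generic}. It also holds for system \eqref{bt} whenever $\sigma_1,\sigma_2,c_{12},c_{21}>0$ and $c_{11},c_{22}\ge0$.
\end{cor}

\begin{rem}
Since $A^{**}\le A$, finite energy implies the second condition in \eqref{data}. Data in the backward region separate into phases instantly, by \eqref{stable}. They are therefore attained only in the weak topology of $L^1$.
\end{rem}

The rest of the section proves Theorem \ref{main}. We fix $\ee\in(0,1]$ and work on the time interval $[0,1]$ until the last step.

\subsection{Shifting Maxwell's rule}

The first lemma constructs a perturbation that distinguishes coexisting phases, although its gradient near the phases is a function of the activities.

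\begin{lem}\label{shift}
Let $z_0\in\Sigma$, and let $B$ and $r^1,\dots,r^p$ be as in Section \ref{pre}. There are a smaller concentric disc $B'$, a function $e\in C_c^\infty(\bigcup_\alpha r^\alpha(B))$ and a field $\phi\in C_c^\infty(B;\R^2)$ such that
\begin{itemize}
\item[(a)] $\nabla e=\phi\circ Z$ in a neighbourhood of each point of $\bigcup_{z\in\Qb}\mC(z)$;
\item[(b)] $e=\alpha$ on $r^\alpha(B')$, for $\alpha=1,\dots,p$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1: reduction to a matching condition.} The sets $S_\alpha=\{z\in B: r^\alpha(z)\in\mC(z)\}$ are closed in $B$ and cover it. We look for $e=f_\alpha\circ Z$ on $r^\alpha(B)$, with $f_\alpha\in C_c^\infty(B)$. Then $\nabla e(r^\alpha(z))=\phi_\alpha(z)$, where $\phi_\alpha$ is determined by $df_\alpha=\phi_\alpha\cdot dr^\alpha$. It suffices to arrange that
\begin{equation}\label{match}
f_\alpha=\alpha\ \text{ near }z_0,\qquad \phi_\alpha=\phi_\beta\ \text{ near each point of }S_\alpha\cap S_\beta .
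\end{equation}
Indeed, setting $\phi=\phi_\alpha$ on $S_\alpha$ then defines a field that agrees with $\phi_\alpha$ in a neighbourhood of $S_\alpha$. It is smooth and compactly supported, and (a) holds for $z\in B$. For $z\notin B$ both sides of (a) vanish near $\mC(z)$.

By (D3), almost every circle centred at $z_0$ contains no non-simple point of $\Sigma$. By Sard's theorem, almost every such circle is transversal to the curve of simple points. So there is a concentric disc $B''\Subset B$ whose boundary circle meets $\Sigma$ in finitely many simple points, transversally. The functions $\alpha\mathbf 1_{B''}$ are smooth and satisfy \eqref{match} near every point of $\Sigma\cap B$ except these crossings.

\smallskip
\textbf{Step 2: the construction at a crossing.} Let $r^+=r^\alpha$ and $r^-=r^\beta$ be the two phases at a crossing. We use the coordinates $\mu$ and write $\ell=r^+-r^-$ and $W^\pm=D^2A(r^\pm)^{-1}$. By \eqref{gibbs}, a field $\phi$ makes both forms $\phi\cdot dr^\pm$ closed exactly when
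\begin{equation}\label{curl}
\curl(W^-\phi)=\curl(W^+\phi)=0 .
\end{equation}
Near the crossing the matrices $W^\pm$ are positive definite. They are not proportional, because the crossing is simple. Hence there are smooth functions $\kappa_1\ne\kappa_2$ and a smooth basis $v_1,v_2$ with $W^+v_j=\kappa_jW^-v_j$. Put $n_j=W^-v_j$ and $\phi=u_1v_1+u_2v_2$. Then \eqref{curl} reads
\[
\curl(u_1n_1+u_2n_2)=\curl(\kappa_1u_1n_1+\kappa_2u_2n_2)=0 .
\]
Since $\kappa_1\ne\kappa_2$, this is a system as in (T1), with $X_j=n_j^\perp$. If $X_j$ were tangent to $\Sigma$, then $n_j$ would be parallel to $\ell$, and both vectors $D^2A(r^\pm)\ell$ would be parallel to $v_j$. This is impossible at a simple point. So (T1) applies on a short arc $\Gamma\subset\Sigma$ through the crossing.

Let a dot denote differentiation along $\Gamma$. The vectors $\dot r^\pm=W^\pm\dot\mu$ are nonzero and orthogonal to $D^2A(r^\pm)\ell$, so they are linearly independent. Choose a smooth function $\chi$ on $\Gamma$ that equals $\mathbf 1_{B''}$ near both ends. Prescribe $\phi$ on $\Gamma$ by
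\[
\phi\cdot\dot r^+=\alpha\dot\chi,\qquad \phi\cdot\dot r^-=\beta\dot\chi ,
\]
and solve \eqref{curl}. In a simply connected neighbourhood of the open arc, the closed forms $\phi\cdot dr^\pm$ have primitives $f_\alpha,f_\beta$ equal to $\alpha\chi,\beta\chi$ on $\Gamma$. By construction $\phi_\alpha=\phi_\beta=\phi$. Near points of $\Gamma$ close to its ends we have $\phi=0$, and hence $f_\alpha=\alpha\mathbf 1_{B''}$ and $f_\beta=\beta\mathbf 1_{B''}$.

\smallskip
\textbf{Step 3: patching.} Take the arcs disjoint and away from $z_0$. We have prescribed a germ of $f_\alpha$ at every point of $\Sigma\cap S_\alpha$: the one from Step 2 on the open arcs, and that of $\alpha\mathbf 1_{B''}$ elsewhere. Locally along this closed subset of $B$, the germs come from a single smooth function, and they vanish outside a compact set. A partition of unity gives $f_\alpha\in C_c^\infty(B)$ with these germs. Then \eqref{match} holds.
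\end{proof}

Exhaust $\mN$ by compact sets and apply the lemma finitely many times on each layer. We obtain a finite or countable family $(B_k,B_k',e_k,\phi_k)_{k\ge1}$, with branches $r_k^\alpha$, such that
\[
\overline{B_k}\subset\mN\setminus\{0\},\qquad (B_k)\text{ is locally finite in }\mN,\qquad \Sigma\subset\bigcup_kB_k' .
\]
If $\Sigma=\emptyset$, the family is empty and no perturbation is needed. For amplitudes $a_k>0$, let $\Theta=\prod_k[-a_k,a_k]$ with the product topology. For $\theta\in\Theta$ set
\[
A_\theta=A+\sum_k\theta_ke_k,\qquad \Phi_\theta=\sum_k\theta_k\phi_k,\qquad \Psi_{\theta,i}(z)=z_i\exp\big(\Phi_{\theta,i}(z)/\sigma_i\big).
\]
Each $e_k$ vanishes near $0$, and each $D_\mu\phi_k$ is bounded. We may therefore take the amplitudes so small that
\begin{equation}\label{small}
\sum_ka_k\big(\|e_k\|_{C^2}+\|\phi_k\|_{C^1}+\|D_\mu\phi_k\|_\infty\big)\le\frac12,\qquad \sum_ka_k|e_k(r)|\le\ee|r| .
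\end{equation}
Since $|r|$ is linear on $\Qb$, it follows that
\begin{equation}\label{close}
|A_\theta^{**}(r)-A^{**}(r)|\le\ee|r| .
\end{equation}

On $Q$ and on each open half-axis, $\Psi_\theta$ is the identity plus a contraction in the coordinates $\mu$. So it is a bijection of $\Qb$. Since $\Psi_{\theta,i}(z)\asymp z_i$, the inverse is continuous jointly with $\theta$. Define
\[
Y_\theta=\Psi_\theta^{-1}\circ Z_\theta^*,\qquad \mP_\theta(z)=\mC_\theta(\Psi_\theta(z)).
\]
By Lemma \ref{convex}, $Y_\theta(r)$ is continuous in $(\theta,r)$. It stays bounded if and only if $r$ does, and then $Y_{\theta,i}(r)\asymp r_i$, uniformly in $\theta$. Its fibres are compact and convex:
\begin{equation}\label{fibre}
Y_\theta^{-1}(z)=\conv\mP_\theta(z).
\end{equation}
Finally, for $r\in Q$, $z=Y_\theta(r)$ and $\mu_i=\sigma_i\log z_i$,
\begin{equation}\label{grad}
\nabla A_\theta^{**}(r)=\mu+\Phi_\theta(z).
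\end{equation}

The next proposition shows that $Y_\theta$ agrees with the original activity $Z$ on pure phases, and that mixtures obey a rule that depends on $\theta$.

\begin{prop}\label{rule}
The amplitudes can be chosen so that the following holds for all $\theta\in\Theta$ and $z\in\Qb$.
\begin{itemize}
\item[(i)] If $r\in\mP_\theta(z)$, then $Z(r)=z$ and $A(r)\le A^{**}(r)+2\ee|r|$. If moreover $r\in Q$, then $D^2A(r)\ge0$.
\item[(ii)] If $\mP_\theta(z)$ has more than one point, there are $k$ and $\alpha\ne\beta$ such that
\begin{equation}\label{maxwell}
z\in B_k',\qquad g(z)+\sum_l\theta_l\zeta_l(z)=0 .
\end{equation}
Here $g$ and $\zeta_l$ are smooth functions on $B_k$ determined by $(k,\alpha,\beta)$. Only finitely many $\zeta_l$ are nonzero, and $\zeta_k=\beta-\alpha$ on $B_k'$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mO$ be the intersection over $k$ of the interiors of the sets $\{\nabla e_k=\phi_k\circ Z\}$. Call a pair $(r,r')\in\mO\times\mO$ \emph{good} if
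\[
r\ne r',\ Z(r)=Z(r')\quad\Longrightarrow\quad r\in r_k^\alpha(B_k'),\ r'\in r_k^\beta(B_k')\ \text{ for some $k$ and $\alpha\ne\beta$}.
\]
Every pair in $\mC(y)\times\mC(y)$ is good. If $y\in\mN$, so are all nearby pairs. Indeed, $\mC(y)$ lies in the interior of $\mO$ by local finiteness, $Z$ is injective near each point of $\mC(y)$, and the sets $r_k^\alpha(B_k')$ are open.

Put $G(r,y)=F(r,y)-\min F(\cdot,y)$. This function is nonnegative and lower semicontinuous, and it vanishes exactly when $r\in\mC(y)$. For each $k$ there is $\gamma_k>0$ such that
\begin{align}
&y\in B_k,\quad G(r,y)\le\gamma_k,\quad G(r',y)\le\gamma_k&&\Longrightarrow\quad (r,r')\text{ is good},\label{g1}\\
&y\notin B_k,\quad r\in\supp e_k&&\Longrightarrow\quad G(r,y)\ge\gamma_k .\label{g2}
\end{align}
Both follow by compactness. For \eqref{g1} we use $\overline{B_k}\subset\mN$. For \eqref{g2}, suppose that $G(r^n,y^n)\to0$ with $r^n\in\supp e_k$ and $y^n\notin B_k$. Increasing $r^n_i$ by one shows that $G(r^n,y^n)\ge\sigma_i\log y_i^n-C$, so $y^n$ is bounded. A limit point satisfies $y=Z(r)\in B_k$, which is impossible since $B_k$ is open.

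In addition to \eqref{small}, we require $a_k\|e_k\|_\infty\le2^{-k-2}\gamma_k$. Let $y=\Psi_\theta(z)$, $r\in\mC_\theta(y)$ and $r^0\in\mC(y)$. Minimality gives
\[
G(r,y)\le\sum_k\theta_k\big(e_k(r^0)-e_k(r)\big)<\infty .
\]
If $y\notin B_k$, then $e_k(r^0)=0$, and the $k$-th term is at most $2^{-k-2}G(r,y)$ by \eqref{g2}. If $y\in B_k$, it is at most $2^{-k-1}\gamma_k$. Thus
\[
G(r,y)\le\tfrac23\max\{\gamma_k:y\in B_k\},
\]
where the maximum of the empty set is zero. Hence every pair of points of $\mP_\theta(z)=\mC_\theta(y)$ is good.

In particular $r\in\mO$, so $\Psi_\theta(z)=Z_\theta(r)=\Psi_\theta(Z(r))$ and $Z(r)=z$. The bound on $A(r)$ follows from $A_\theta(r)=A_\theta^{**}(r)$, \eqref{small} and \eqref{close}. If $r\in Q$, the symmetric matrices
\[
D^2A_{\tau\theta}(r)=\big(I+\tau D_\mu\Phi_\theta(z)\big)D^2A(r),\qquad 0\le\tau\le1,
\]
have constant rank, and therefore constant signature. At $\tau=1$ the matrix is nonnegative by minimality. This proves (i).

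If $r\ne r'$ belong to $\mP_\theta(z)$, goodness gives $z\in B_k'$, $r=r_k^\alpha(z)$ and $r'=r_k^\beta(z)$. We have $\Pi_\theta=\Pi+\sum_l\theta_lq_l$ with $q_l(r)=r\cdot\nabla e_l(r)-e_l(r)$. So the equality $\Pi_\theta(r)=\Pi_\theta(r')$ is \eqref{maxwell}, with
\[
g=\Pi\circ r_k^\alpha-\Pi\circ r_k^\beta,\qquad \zeta_l=q_l\circ r_k^\alpha-q_l\circ r_k^\beta .
\]
Here $\zeta_l=0$ unless $B_l$ meets $B_k$, and $\zeta_k=\beta-\alpha$ on $B'_k$ by Lemma \ref{shift}(b).
\end{proof}

From now on the amplitudes are fixed. We denote by $\mS$ the set of maps $s:\Rd\to\Theta$ such that $|s_k(x)-s_k(x')|\le|x-x'|^{1/2}$ for all $k,x,x'$. It is compact for locally uniform convergence.

\subsection{The scheme and its compactness}

Let $1/h$ be a positive integer. Divide $\Omega_h=[-1/h,1/h)^d$ into cubic cells of side $h$, and let $[x]$ be the lower corner of the cell containing $x$. A \emph{grid function} is constant on each cell and zero outside $\Omega_h$. If $x$ and $x+h\mathbf e_j$ both lie in $\Omega_h$, put
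\[
D_jf(x)=\frac{f(x+h\mathbf e_j)-f(x)}h,\qquad M_jf(x)=\frac{f(x+h\mathbf e_j)+f(x)}2 .
\]
Otherwise set both expressions to zero. Then $D_j(fg)=M_jf\,D_jg+D_jf\,M_jg$.

Given $s\in\mS$, we seek grid functions $\rho_i(t)$, positive in $\Omega_h$, such that for every grid function $\varphi$
\begin{equation}\label{scheme}
\begin{gathered}
\int\varphi\,\partial_t\rho_i\,dx=-\sum_{j=1}^d\int J_{ij}D_j\varphi\,dx,\qquad J_{ij}=M_j\rho_i\,\big(D_j\mu_i+b^h_{ij}\big),\\
z=Y_{s([x])}(\rho),\qquad \mu_i=\sigma_i\log z_i,\qquad b_{ij}^h=b_i[\rho]([x])\cdot\mathbf e_j .
\end{gathered}
\end{equation}
As initial value $\rho_0^h$ we take the cell averages of $(1-h)\rho_0+h\exp(-|x|)(1,1)$. These functions converge to $\rho_0$ in $L^1$ and have bounded first moments. By Jensen's inequality, $\int A^{**}(\rho_0^h)\,dx$ is bounded above and
\begin{equation}\label{initial}
\limsup_{h\to0}\int A^{**}(\rho^h_0)\,dx\le\int A^{**}(\rho_0)\,dx .
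\end{equation}
Let $m$ be an upper bound for the masses $\int|\rho_0^h|\,dx$.

Problem \eqref{scheme} is a finite system of ordinary differential equations with continuous right-hand side, so it has a local solution. Mass is conserved. Hence $b^h_{ij}$ is bounded independently of $h$ and $s$, and for fixed $h$ we have $\mu_i=\sigma_i\log\rho_i+O(1)$. In a cell where $\rho_i$ is minimal, $\partial_t\rho_i/\rho_i$ is therefore a sum of terms
\[
\frac{1+q}{2h^2}\big(\sigma_i\log q+O(1)\big),\qquad q\ge1,
\]
which are bounded below. So $\min_{\Omega_h}\rho_i$ decays at most exponentially, and the solution extends to $[0,1]$.

Define
\begin{gather*}
\mD(t)=\sum_{i,j}\int_0^t\!\!\int M_j\rho_i\,|D_j\mu_i|^2,\qquad
\mB(t)=\sum_{i,j}\int_0^t\!\!\int M_j\rho_i\,D_j\mu_i\,b^h_{ij},\\
\mR(t)=\sum_k\int_0^t\!\!\int s_k([x])\,\phi_k(z)\cdot\partial_t\rho,\qquad
N(t)=\int\big(|A^{**}(\rho(t))|+|x||\rho(t)|\big)\,dx+\mD(t).
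\end{gather*}
By \eqref{grad} and \eqref{scheme}, the increment of $\int A^{**}_{s([x])}(\rho)\,dx$ over $[0,t]$ equals $\mR(t)-\mD(t)-\mB(t)$. With \eqref{close} this gives
\begin{equation}\label{denergy}
\int A^{**}(\rho(t))\,dx+\mD(t)+\mB(t)\le\int A^{**}(\rho^h_0)\,dx+2m\ee+\mR(t).
\end{equation}

The Cauchy--Schwarz inequality gives $|\mB|\le C\mD^{1/2}$. Testing with $\varphi=|[x]|$ bounds the first moment by $C(1+\mD^{1/2})$. By \eqref{lower}, the same bound holds for the integral of the negative part of $A^{**}(\rho)$. So \eqref{denergy} yields a constant $\Lambda$, independent of $h$, $s$ and $t\in[0,1]$, such that
\begin{equation}\label{boot}
\mR(t)\le1\quad\Longrightarrow\quad N(t)\le\Lambda-1 .
\end{equation}

We do not control $\mR$ yet. Let us call \emph{trajectory} a solution of \eqref{scheme} with datum $\rho_0^h$ on an interval $[0,T]\subset[0,1]$, for some $h$ and some $s\in\mS$, such that $N\le\Lambda$ on $[0,T]$. We extend $\rho$, $z$ and $J$ by zero for $t>T$. The densities $\rho(t)$ of all trajectories form an equi-integrable and tight family. The same is true of the fluxes on $(0,1)\times\Rd$, since $\iint_E|J_{ij}|\le C(\iint_EM_j\rho_i)^{1/2}$ for every measurable set $E$.

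\begin{lem}\label{sobolev}
For each $\psi\in C^1_c(\R^2)$ there is $C_\psi$ such that every trajectory satisfies
\[
\sum_j\int_0^T\!\!\int(1+M_j|\rho|)\,|D_j\psi(z)|^2\,dx\,dt\le C_\psi .
\]
\end{lem}

\begin{proof}
Let $r,r'\in Q$, $z=Y_\theta(r)$ and $z'=Y_{\theta'}(r')$, with corresponding $\mu,\mu'$. It suffices to show that
\[
(1+|r|+|r'|)\,|\psi(z)-\psi(z')|^2\le C\sum_i(r_i+r_i')|\mu_i-\mu_i'|^2 .
\]
We may assume that $z\in\supp\psi$. Then $r$ is bounded and $\mu_i\le C$. Convexity and $A^{**}_{\theta'}(0)=0$ give $r'\cdot\nabla A_{\theta'}^{**}(r')\ge A^{**}_{\theta'}(r')$. By \eqref{grad} and superlinearity, there is $R\ge1$ such that
\[
r'\cdot(\mu'-\mu)\ge A^{**}(r')-C|r'|\ge|r'|\qquad\text{if }|r'|\ge R .
\]
In this case $\sum_ir_i'|\mu_i-\mu_i'|^2\ge|r'|$ by the Cauchy--Schwarz inequality, which is enough. If $|r'|\le R$, we use instead
\[
|z_i-z_i'|^2\le\max(z_i,z_i')^2\,|\log z_i-\log z_i'|^2\le C(r_i+r_i')|\mu_i-\mu_i'|^2 .\qedhere
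\]
\end{proof}

The following compactness argument is in the spirit of \cite{AL,ACM}. It uses the convexity of the fibres \eqref{fibre}.

\begin{prop}\label{compact}
Every sequence of trajectories has a subsequence along which $s^n\to s$ in $\mS$, $\rho^n\rightharpoonup\rho$ in $L^1((0,1)\times\Rd)$, and $z^n$ converges locally in measure. If $h_n\to0$, the limit of $z^n$ is $Y_{s(x)}(\rho)$. If $T_n=1$ for all $n$, then $\rho$ is weakly continuous and $\rho^n(t)\rightharpoonup\rho(t)$ in $L^1(\Rd)$ for every $t\in[0,1]$.
\end{prop}

\begin{proof}
We may assume that $s^n\to s$ and $T_n\to T$. Only times $t<T$ need attention. Testing \eqref{scheme} with the cell averages of $\varphi\in C_c^1(\Rd)$ gives
\[
\Big|\int\varphi\,\big(\rho_i^n(t)-\rho_i^n(t')\big)\,dx\Big|\le C\|\nabla\varphi\|_\infty|t-t'|^{1/2},\qquad t,t'\le T_n .
\]
The Arzel\`a--Ascoli and Dunford--Pettis theorems give $\rho^n(t)\rightharpoonup\rho(t)$ for every $t<T$, and all the stated properties of $\rho^n$. If $h_n$ is constant along a subsequence, then $\rho^n$ and $z^n$ converge pointwise and we are done. So assume that $h_n\to0$.

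Let $\psi\in C_c^1(\R^2)$ and $\varphi\in C_c((0,T)\times\Rd)$. Let $u$ be a weak-$*$ limit of $u^n=\psi(z^n)$, and let $\eta_\delta$ be an even mollifier in $x$. By Lemma \ref{sobolev}, the $L^2$ norm of $u^n-\eta_\delta*u^n$ on $\supp\varphi$ is at most $C(\delta+h_n)$ for large $n$. Since $u^n$ is bounded and $\rho^n$ is equi-integrable,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\Big|\iint\varphi\rho_i^n\,(u^n-\eta_\delta*u^n)\Big|=0 .
\]
On the other hand, $\iint\varphi\rho_i^n\,(\eta_\delta*u^n)=\iint u^n\,\eta_\delta*(\varphi\rho_i^n)$, and $\eta_\delta*(\varphi\rho_i^n)$ converges in $L^1$ by dominated convergence. Therefore $\rho^nu^n\rightharpoonup\rho u$.

Let $\nu_{t,x}$ be the Young measure of $\rho^n$. We have shown that, for almost every $(t,x)$ and every $\psi$,
\[
\int\big(r-\rho(t,x)\big)\,\psi\big(Y_{s(x)}(r)\big)\,d\nu_{t,x}(r)=0 .
\]
Disintegrate $\nu_{t,x}$ along the fibres of $Y_{s(x)}$. Almost every conditional measure has barycentre $\rho(t,x)$. The fibres are compact, convex and disjoint, so $\nu_{t,x}$ is carried by the single fibre containing $\rho(t,x)$. By (T3), $z^n\to Y_{s(x)}(\rho)$ locally in measure.
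\end{proof}

\subsection{Choice of the rough shift}

Estimating $\mR$ directly from \eqref{scheme} would require a bound on $\nabla s$. The next lemma avoids this. It says that a shift with a prescribed, possibly large, slope contributes little if its height is small.

\begin{lem}\label{key}
For every $k$ and all $L,\eta>0$ there is $\delta=\delta(k,L,\eta)>0$ with the following property. If $w:\Rd\to\R$ is $L$-Lipschitz and $\|w\|_\infty\le\delta$, then every trajectory satisfies
\[
\Big|\int_0^T\!\!\int w([x])\,\phi_k(z)\cdot\partial_t\rho\,dx\,dt\Big|\le\eta .
\]
\end{lem}

\begin{proof}
The functions $u=\phi_k(z)$ are uniformly bounded. They also satisfy $|u|\le C|\rho|$, because $0\notin\supp\phi_k$. By Proposition \ref{compact} and tightness, they form a precompact subset of $L^1((0,1)\times\Rd)$. Given $\kappa>0$, choose a finite $\kappa$-net for this set, made of smooth compactly supported functions $f$ with $\|f\|_\infty\le\|\phi_k\|_\infty$.

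For a given trajectory take $f$ in the net with $\|u-f\|_{L^1}\le\kappa$, and let $f^h$ be its cell average. Then $\|u-f^h\|_{L^1}\le\kappa$. Since the fluxes are equi-integrable, we can fix $\kappa$, independently of the trajectory, so that
\begin{equation}\label{net}
L\sum_{i,j}\iint|J_{ij}|\,M_j|u_i-f_i^h|\le\frac\eta2 .
\end{equation}
Write $w$ for the grid function $w([x])$, and split $u=f^h+(u-f^h)$. We integrate the first part by parts in time and use \eqref{scheme} for the second:
\begin{align*}
\int_0^T\!\!\int w\,u\cdot\partial_t\rho
&=\Big[\int w\,f^h\cdot\rho\,dx\Big]_0^T-\int_0^T\!\!\int w\,\partial_tf^h\cdot\rho\\
&\quad-\sum_{i,j}\iint J_{ij}\,M_jw\,D_j(u_i-f_i^h)-\sum_{i,j}\iint J_{ij}\,D_jw\,M_j(u_i-f_i^h).
\end{align*}
The last sum is at most $\eta/2$ in modulus by \eqref{net}. The net is bounded in $C^1$, and $\iint|J_{ij}||D_ju_i|\le C$ by Lemma \ref{sobolev}. So the other three terms are bounded by $C'\|w\|_\infty$, with $C'$ independent of the trajectory and of $w$. Take $\delta=\eta/(2C')$.
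\end{proof}

The number $\delta$ does not depend on $s\in\mS$, so we can use it to choose $s$. Partition the positive integers into infinite sets $I_k$, one for each index $k$, and put
\begin{equation}\label{rough}
s_k=\sum_{n\in I_k}w_n,\qquad w_n(x)=\frac{n!}{\lambda_n}\sin(2\pi\lambda_nx_1).
\end{equation}
The Lipschitz constant of $w_n$ is $2\pi n!$, whatever the frequency. Choose $1=\lambda_0<\lambda_1<\cdots$ recursively, so large that for $n\in I_k$ the $\frac12$-H\"older constant of $w_n$ is at most $2^{-n}$ and
\begin{equation}\label{freq}
\frac{n!}{\lambda_n}\le\min\Big\{2^{-n}a_k,\ \frac{2^{-n}}{\lambda_{n-1}},\ \delta\big(k,2\pi n!,2^{-n}\ee\big)\Big\}.
\end{equation}
Then $s\in\mS$. We keep this $s$ from now on.

\begin{cor}\label{apriori}
For every $h$, every solution of \eqref{scheme} with datum $\rho_0^h$ and shift \eqref{rough} satisfies $N\le\Lambda$ and $|\mR|\le\ee$ on $[0,1]$.
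\end{cor}

\begin{proof}
The function $N$ is continuous, and $N(0)\le\Lambda-1$ by \eqref{boot}. As long as $N\le\Lambda$ on $[0,t]$, Lemma \ref{key} gives $|\mR(t)|\le\sum_n2^{-n}\ee\le1$. Then $N(t)\le\Lambda-1$ by \eqref{boot}. So $N$ never reaches $\Lambda$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho^h,z^h,\mu^h$ be solutions as in Corollary \ref{apriori}. We pass to subsequences without relabelling. By Proposition \ref{compact}, as $h\to0$,
\[
\rho^h(t)\rightharpoonup\rho(t)\ \text{ for all }t\in[0,1],\qquad z^h\to z=Y_{s(x)}(\rho)\ \text{ almost everywhere}.
\]
By Lemma \ref{sobolev}, for every $\psi\in C_c^1(\R^2)$,
\begin{equation}\label{weakgrad}
D_j\psi(z^h)\rightharpoonup\partial_j\psi(z)\qquad\text{in }L^2((0,1)\times\Rd).
\end{equation}

\smallskip
\textbf{Step 1: mixtures occupy a null set.} We claim that $\mP_{s(x)}(z(t,x))$ is a single point for almost every $(t,x)$. Suppose not. There are countably many triples $(k,\alpha,\beta)$ in Proposition \ref{rule}(ii). So for one of them, \eqref{maxwell} holds with $\theta=s(x)$ on a set of positive measure.

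Extend $g$ and the finitely many nonzero $\zeta_l$ from $B_k'$ to functions in $C_c^1(\R^2)$. By \eqref{weakgrad} and Fubini's theorem, there is a time at which $g(z)$ and $\zeta_l(z)$ belong to $H^1_{loc}(\Rd)$ and
\begin{equation}\label{onE}
z(x)\in B_k',\qquad g(z(x))+\sum_ls_l(x)\zeta_l(z(x))=0
\end{equation}
on a set $E\subset\Rd$ of positive measure. By (T2), after shrinking $E$ we may assume that $g(z)$ and $\zeta_l(z)$ are Lipschitz on $E$. Let $x^0\in E$ be a point of density one, and put
\[
S(x)=\sum_l\zeta_l(z(x^0))\,s_l(x).
\]
Since the $s_l$ are bounded, \eqref{onE} gives
\begin{equation}\label{lip}
|S(x)-S(x^0)|\le C|x-x^0|\qquad\text{for }x\in E .
\end{equation}

On the other hand, $S=\sum_nc_nw_n$ with bounded coefficients, and $c_n=\beta-\alpha$ for $n\in I_k$. Take $n\in I_k$ and $x=x^0+y/\lambda_n$ with $y\in[0,1]^d$. The terms with index below $n$ contribute $O((n-1)!/\lambda_n)$ to $S(x)-S(x^0)$, by their Lipschitz bounds. Those with index above $n$ contribute $O(1/\lambda_n)$, by \eqref{freq}. With $\vartheta_n=2\pi\lambda_nx^0_1$, we obtain
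\[
S(x)-S(x^0)=\frac{n!}{\lambda_n}\Big[(\beta-\alpha)\big(\sin(\vartheta_n+2\pi y_1)-\sin\vartheta_n\big)+O(1/n)\Big].
\]
The difference of the sines is at least $1/2$ in modulus on at least one third of the unit cube. For large $n\in I_k$, the corresponding points $x$ violate \eqref{lip}, and so lie outside $E$. This contradicts the density of $E$ at $x^0$ and proves the claim.

\smallskip
\textbf{Step 2: strong convergence.} By Step 1 and \eqref{fibre}, almost everywhere
\[
Y_{s(x)}^{-1}(z)=\mP_{s(x)}(z)=\{\rho\}.
\]
Proposition \ref{rule}(i) gives $z=Z(\rho)$, and \eqref{stable} with $2\ee$ in place of $\ee$. Condition (i) of Definition \ref{weak} now follows from \eqref{weakgrad}.

At almost every point the sequence $z^h$ is bounded, and hence so is $\rho^h$. Every cluster point of $\rho^h$ lies in $Y_{s(x)}^{-1}(z)$. Thus $\rho^h\to\rho$ almost everywhere, and in $L^1((0,1)\times\Rd)$ by Vitali's theorem. By continuity of translations, we may also assume that $\rho^h(t,x+h\mathbf e_j)\to\rho$ and $z^h(t,x+h\mathbf e_j)\to z$ almost everywhere, and that
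\begin{equation}\label{root}
(M_j\rho_i^h)^{1/2}\to\rho_i^{1/2}\qquad\text{in }L^2((0,1)\times\Rd).
\end{equation}
By (HK), $b_i$ maps $L^1$ continuously into the bounded continuous functions. So $b_{ij}^h\to b_i[\rho]\cdot\mathbf e_j$ boundedly and almost everywhere.

\smallskip
\textbf{Step 3: the fluxes.} Since $\mD\le\Lambda$, the functions $\xi^h_{ij}=(M_j\rho_i^h)^{1/2}D_j\mu_i^h$ converge weakly in $L^2$ to some $\xi_{ij}$. Fix $R$, and take $\psi\in C_c^1(\R^2)$ with $\psi(y)=y_i$ for $y\in\Qb$, $|y|\le2R$. At almost every point of $\{|z|<R,\ \rho_i>0\}$, the mean value theorem gives, for small $h$,
\[
\xi_{ij}^h=c^h\,D_j\psi(z^h),\qquad c^h\to\sigma_i\sqrt{\rho_i}/z_i .
\]
By Egorov's theorem and \eqref{weakgrad}, $\xi_{ij}=\sqrt{\rho_i}\,\partial_jA_{\rho_i}$ almost everywhere on $\{\rho_i>0\}$. This proves condition (ii). With \eqref{root} it also gives
\[
J^h_{ij}\rightharpoonup\rho_i\big(\nabla A_{\rho_i}+b_i[\rho]\big)\cdot\mathbf e_j\qquad\text{in }L^1((0,1)\times\Rd).
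\]
Testing \eqref{scheme} with the cell averages of $\varphi\in C_c^\infty(\Rd)$ and letting $h\to0$ proves (iii).

\smallskip
\textbf{Step 4: the energy inequality and continuation.} We pass to the limit in \eqref{denergy}. The term $\mB$ converges by Steps 2 and 3, and $\mD$ is lower semicontinuous. The first moments are bounded, so $\int(1+|x|^{1/2})|\rho^h(t)|\,dx$ converges to the corresponding integral of $\rho(t)$. By \eqref{lower} and convexity, $\int A^{**}(\rho^h(t))\,dx$ is therefore lower semicontinuous as well. Using \eqref{initial} and $|\mR|\le\ee$, we obtain \eqref{energy} for all $T\le1$, with error $(2m+1)\ee$.

Since $\ee$ was arbitrary, the theorem holds on $[0,1]$. The final state $\rho(1)$ again satisfies \eqref{data}. We apply the result successively on the intervals $[n,n+1]$, $n\ge0$, with error $2^{-n-1}\ee$, and join the solutions.
\end{proof}

\appendix
\section{Verification of the assumptions}

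\begin{prop}\label{generic}
Let $\sigma_1,\sigma_2>0$, and let $U_0$ and $\omega>0$ be smooth on $\Qb$. For almost every polynomial $P$ of degree at most five, the following holds. If
\[
U=U_0+\omega P-(U_0+\omega P)(0)
\]
satisfies \emph{(D1)}, then it satisfies \emph{(D2)} and \emph{(D3)}.
\end{prop}

If $U_0$ satisfies (D1) and $\omega=\exp(-|r|)$, then (D1) holds for every $P$. Taking $\omega=1$ and using Fubini's theorem gives the statement on polynomials in the introduction.

\begin{proof}
Jets of orders $k_1,\dots,k_p$ at distinct points can be prescribed by a polynomial of degree $\sum_\alpha(k_\alpha+1)-1$. To treat the $\alpha$-th point, multiply a polynomial of degree $k_\alpha$ by $\prod_{\beta\ne\alpha}l_\beta^{k_\beta+1}$, where $l_\beta$ is affine and vanishes at the $\beta$-th point but not at the $\alpha$-th. Multiplication by $\omega$ is invertible on jets. So, by varying $P$, we can vary freely the jets of $A$ of orders $(3,1)$ or $(2,2)$ at two points, and of orders $(1,1,1)$ at three points.

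Two points of $Q$ have a common tangent plane when $\nabla A$ and $\Pi$ agree at them. These are three equations. Consider the following systems, in which the points are distinct.
\begin{itemize}
\item[(a)] The points $r,r'\in Q$ have a common tangent plane, and a unit vector $\xi$ satisfies $D^2A(r)\xi=0$ and $D^3A(r)[\xi,\xi,\xi]=0$. There are six equations in five unknowns.
\item[(b)] The restriction of $A$ to an open half-axis has a common tangent line at two points, and its second derivative vanishes at the first. There are three equations in two unknowns.
\item[(c)] Three points of $Q$ have a common tangent plane. There are six equations in six unknowns.
\item[(d)] The points $r,r'\in Q$ have a common tangent plane, and $\det\big(D^2A(r)\ell,D^2A(r')\ell\big)=0$, where $\ell=r-r'$. We restrict to the open set where $D^2A(r')\ell\ne0$. There are four equations in four unknowns.
\end{itemize}
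In each case the derivative of the equations with respect to $P$ is onto. So the solutions, together with $P$, form a smooth manifold. Apply Sard's theorem to its projection onto $P$. For almost every $P$, systems (a) and (b) have no solutions, while the solutions of (c) and (d) are isolated, and hence countable.

At a degenerate minimum in $Q$, the third derivative vanishes in a null direction of the Hessian. On an open half-axis $DZ$ is triangular, and it is singular exactly when the second derivative of $A$ along that axis vanishes. Also $0\notin\Sigma$. Thus (a) and (b) give (D2). Then (c) and (d) show that only countably many points of $\Sigma\cap Q$ are not simple.
\end{proof}

In the variables $\rho_1=c_{21}u_1$, $\rho_2=c_{12}u_2$, system \eqref{bt} corresponds to the energy in the next proposition, with $c_1=c_{11}/c_{21}$ and $c_2=c_{22}/c_{12}$.

\begin{prop}\label{quadratic}
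For all $\sigma_1,\sigma_2>0$ and $c_1,c_2\ge0$, the function $U(r)=\frac12c_1r_1^2+r_1r_2+\frac12c_2r_2^2$ satisfies \emph{(D1)--(D3)}.
\end{prop}

\begin{proof}
Condition (D1) is clear. Since $A$ is strictly convex on the axes, $\Sigma\subset Q$. Fix $z\in\Sigma$, and let $G_i:\R\to(0,\infty)$ be the inverse of the decreasing function $p_i(y)=\mu_i-\sigma_i\log y-c_iy$. For fixed $r_1$, the function $F(r,z)$ has its unique minimum at $r_2=G_2(r_1)$. The critical points of $r_1\mapsto F((r_1,G_2(r_1)),z)$ are the fixed points of the increasing map $G=G_1\circ G_2$.

We have
\[
2p_i'p_i'''-3(p_i'')^2=\sigma_i^2y^{-4}+4c_i\sigma_iy^{-3}>0,
\]
so $p_i$ has positive Schwarzian derivative. Hence $G_1$, $G_2$ and $G$ have negative Schwarzian derivative. Equivalently, $q=(G')^{-1/2}$ satisfies $q''>0$. At a fixed point,
\[
q^2=(\sigma_1/r_1+c_1)(\sigma_2/r_2+c_2)=1+\det D^2A(r).
\]
Between the first coordinates of two phases there is a third fixed point. By Rolle's theorem, $q=1$ at two points strictly between them. A strictly convex function takes the value $1$ at most twice, and exceeds $1$ outside those two points. So there are exactly two phases $r^\pm$, and $\det D^2A(r^\pm)>0$. This proves (D2).

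Let $\ell=r^+-r^-$, $t_i=\log(r_i^+/r_i^-)$ and $E(t)=\exp(t)-1-t$. Equality of the chemical potentials gives $(D^2U\,\ell)_i=-\sigma_it_i$. Therefore
\[
\big(D^2A(r^-)\ell\big)_i=\sigma_iE(t_i),\qquad \big(D^2A(r^+)\ell\big)_i=-\sigma_iE(-t_i).
\]
Since $G_2$ is strictly decreasing, we may label the phases so that $t_1>0>t_2$. Then
\[
\frac{E(t_1)}{E(-t_1)}>1>\frac{E(t_2)}{E(-t_2)},
\]
and the two vectors are linearly independent. So every point of $\Sigma$ is simple.
\end{proof}

\end{document}
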